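\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}

\newcommand{\zs}{\mathbb{Z}}
\newcommand{\zb}{\overline{\mathbb{Z}}}
\newcommand{\qs}{\mathbb{Q}}
\newcommand{\cs}{\mathbb{C}}
\newcommand{\fs}{\mathbb{F}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\Sn}{\mathfrak S}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PgL}{P\Gamma L}

\begin{document}
\title{The degree of discrete excursions}
\author{Claude}
\date{Autonomous unpublished manuscript}

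\begin{abstract}
Let $\cS$ be a finite set of relatively prime integers, with $\max\cS=a>0$ and $\min\cS=-b<0$. The generating function $E(t)$ of excursions with steps in $\cS$ is algebraic of degree at most $\binom{a+b}{a}$. Bousquet-M\'elou showed that this bound is attained for indeterminate weights and for sets of two steps. We find the degree for every set $\cS$: it is $2^a$ if $\cS=-\cS$, and $\binom{a+b}{a}$ otherwise. The polynomials that count excursions of bounded height satisfy a linear recurrence of minimal order $(3^a+1)/2$ in the first case, and $\binom{a+b}{a}$ in the second.

When the steps carry positive weights, write the step polynomial as $f(g(u))$, where $f$ is a polynomial of maximal degree $m$ and $g$ is a Laurent polynomial with extreme exponents $a'$ and $-b'$. Then $E$ has degree $\binom{a'+b'}{a'}^m$, except possibly for finitely many pairs $(a',b')$. Exceptions do occur.

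The unweighted result rests on the monodromy at the dominant singularity and on an integrality argument. The weighted result also uses M\"uller's classification of the primitive groups that contain an element with two cycles.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{excursion} is a walk on the non-negative integers that starts and ends at $0$ and takes its steps in a prescribed finite set $\cS$. The length generating function $E\equiv E(t)$ of excursions is algebraic. For $\cS=\{\pm1\}$ we have Dyck paths, and $E$ has degree $2$. For $\cS=\{\pm1,\pm2\}$ the degree is $4$. If we forbid the step $-1$ in the latter model, the degree goes up to $6$. How does the degree depend on $\cS$?

Assume that the steps are relatively prime, with $\max\cS=a$ and $\min\cS=-b$. The kernel method expresses $E$ as a product of $b$ roots of a polynomial of degree $a+b$~\cite{BF,BP}, so that the degree is at most
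$$
d_{a,b}=\binom{a+b}{a}.
$$
Bousquet-M\'elou~\cite{BM} proved that it equals $d_{a,b}$ in two cases: when all steps from $-b$ to $a$ are allowed and carry independent indeterminate weights, and when $\cS=\{-b,a\}$. She noted that two indeterminate coefficients suffice in the first case. She also showed that the degree is at most $2^a$ when $\cS=-\cS$, and asked about further cases, in particular $\{-a,\ldots,a\}$ and $\{\pm1,\pm a\}$.

We answer the question for all sets of steps. Symmetry turns out to be the only reason for the degree to drop:
$$
\deg E=\begin{cases}2^a&\hbox{if }\cS=-\cS,\\ d_{a,b}&\hbox{otherwise.}\end{cases}
$$
We also find the minimal order of the recurrence that governs excursions of bounded height. With positive weights on the steps there is a second reason for the degree to drop, namely a functional decomposition of the step polynomial. This suggests a general product formula. We show that the formula is false in general, but true outside finitely many shapes of decomposition.

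\medskip
Let us review the closest earlier work besides~\cite{BM}. The generic degree of diagonals of bivariate rational functions was obtained by Bostan, Dumont and Salvy~\cite{BDS}. For bounded excursions, Bacher~\cite{Bacher} derived the recurrence of order $d_{a,b}$ from a transfer matrix, and found simplifications in the symmetric case. Alekseyev and Khomovsky~\cite{AK1,AK2}, working with banded Toeplitz determinants, proved that the order $d_{a,b}$ is generically minimal. They showed that it falls to at most $(3^a+1)/2$ under symmetry, and that this is again generically minimal. These genericity statements do not decide the case of a given set of steps. The monodromy groups of indecomposable Laurent polynomials were classified by M\"uller~\cite{Muller}, and they play a similar role in the moment problem studied in~\cite{PPZ}. Our proof for unweighted steps uses no classification, and does not compute the Galois group. It finds directly the orbit of the set of small roots.

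The results are stated in Section~\ref{sec:statements}. In Section~\ref{sec:galois} we show that, for positive weights, some element of the Galois group trades exactly one small root for a large one. In Section~\ref{sec:unweighted} we prove, by an arithmetic argument, that for an unweighted non-symmetric set \emph{every} such trade is possible. Section~\ref{sec:positive} deals with general positive weights, and Section~\ref{sec:bounded} with bounded excursions. Section~\ref{sec:questions} lists what remains open.

\section{Statement of the results}\label{sec:statements}

Throughout, $\cS\subset\zs$ is finite, with $\max\cS=a>0$, $\min\cS=-b<0$ and $\gcd\cS=1$. The last condition is harmless, since dividing all steps by a common factor does not affect the enumeration. Each step $s\in\cS$ has a non-zero complex weight $\om_s$, and $\om_s=0$ for $s\notin\cS$. The model is \emph{unweighted} if $\om_s=1$ for all $s\in\cS$, and \emph{symmetric} if $\om_s=\om_{-s}$ for all $s$. An excursion $(s_1,\ldots,s_n)$ contributes $\om_{s_1}\cdots\om_{s_n}t^n$ to $E$. Degrees are taken over $\cs(t)$. If the weights lie in a subfield $\mathbb K$, then $E\in\mathbb K[[t]]$, and the degree over $\mathbb K(t)$ is the same.

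We follow the notation of~\cite{BM}. The step polynomial and the kernel are
$$
P(u)=\sum_{s\in\cS}\om_su^s,\qquad K(u)=u^b(1-tP(u)).
$$
The kernel has $a+b$ distinct roots in $\cs((t^{1/ab}))$. There are $b$ \emph{small} roots and $a$ \emph{large} roots, respectively of the form
\begin{equation}\label{leading}
\xi\,(\om_{-b}t)^{1/b}(1+o(1))\quad(\xi^b=1),\qquad
\eta\,(\om_at)^{-1/a}(1+o(1))\quad(\eta^a=1),
\end{equation}
where $o(1)$ denotes a series of positive valuation. Let $B$ be the set of small roots and $A$ the set of large ones. For a set $I$ of roots, let $U_I$ be the product of its elements. By~\cite[Prop.~1]{BM},
\begin{equation}\label{ex-sol}
E=\frac{(-1)^{b+1}}{t\om_{-b}}\,U_B,
\end{equation}
and $z=E$ cancels the following polynomial in $t$ and $z$, of degree $d_{a,b}$ in $z$:
$$
D(t,z)=\prod_{|I|=a}\left(1+(-1)^azt\om_aU_I\right).
$$
Replacing $P(u)$ by $P(1/u)$ leaves $E$ unchanged and exchanges the roles of $A$ and $B$.

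\subsection{Unbounded excursions}

Here is our main result.

\begin{Theorem}\label{thm:main}
Assume that the model is unweighted. If $\cS\ne-\cS$, then $E$ has degree $\binom{a+b}{a}$, and $D(t,z)$ is its minimal polynomial. If $\cS=-\cS$, then $E$ has degree $2^a$.
\end{Theorem}

\noindent{\bf Example 1.} For $a\ge2$, both sets $\{-a,\ldots,a\}$ and $\{\pm1,\pm a\}$ give the degree $2^a$. The set $\{-a,1,a\}$ gives the degree $\binom{2a}{a}$.

\medskip
A \emph{decomposition} of $P$ is an identity $P(u)=f(g(u))$, where $f$ is a polynomial of degree $m\ge1$ and $g$ is a Laurent polynomial, both with complex coefficients. The extreme exponents of $g$ are $a'=a/m$ and $-b'=-b/m$. We call $(a',b')$ the \emph{shape} of the decomposition, and say that the decomposition is \emph{maximal} if $m$ is as large as possible. For instance, a symmetric $P$ is a polynomial of degree $a$ in $u+1/u$, and this is a maximal decomposition of shape $(1,1)$.

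\begin{Theorem}\label{thm:positive}
Assume that the weights are positive, and let $P=f(g)$ be a maximal decomposition, with $\deg f=m$ and shape $(a',b')$. If $a'$ and $b'$ are coprime, or if $a'+b'\ge25$, then
\begin{equation}\label{formula}
\deg E=\binom{a'+b'}{a'}^{m}.
\end{equation}
In particular, $E$ has degree $2^a$ for every symmetric model with positive weights.
\end{Theorem}

Only finitely many shapes are left out, and $m$ is unrestricted. When $a$ and $b$ are coprime, positivity is not needed. The next statement contains the two-step case of~\cite{BM}. Its proof is a short application of a theorem of Marggraf, whose relevance to this situation is pointed out in~\cite{Muller}.

\begin{Proposition}\label{prop:coprime}
If $a$ and $b$ are coprime, then $E$ has degree $\binom{a+b}{a}$ for all complex weights.
\end{Proposition}

One would like~\eqref{formula} to hold without restriction. It does not.

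\begin{Proposition}\label{prop:counter}
Formula~\eqref{formula} fails for the following step polynomials.
\begin{enumerate}
\item For $P=(u^2+8u+4+u^{-2})^2$, the weights are positive integers, $m=2$ and the shape is $(2,2)$, but $\deg E\le24<36$.
\item For $P=u^{-3}(1+u)^5(9+4\sqrt5+u)$, the weights are positive, $m=1$ and the shape is $(3,3)$, but $\deg E=10<20$.
\item For $P=u^3-u-u^{-1}+u^{-3}$, we have $m=3$ and the shape is $(1,1)$, but $\deg E\le4<8$.
\end{enumerate}
\end{Proposition}

The degrees found above also apply to \emph{bridges} (walks on $\zs$ from $0$ to $0$) and to \emph{meanders} (non-negative walks from $0$ with a free endpoint).

\begin{Proposition}\label{prop:bridges}
For all weights, the generating functions of excursions, bridges and meanders generate the same extension of $\cs(t)$.
\end{Proposition}

\subsection{Excursions of bounded height}

Let $F_k$ be the determinant of the $k\times k$ matrix $(\delta_{i,j}-t\om_{j-i})$, with $F_0=1$. The generating function of excursions of height at most $k$ is $F_k/F_{k+1}$, and $\sum_kF_kz^k$ is a rational function with denominator $D(t,z)$ \cite[Props.~2 and~3]{BM}. We call \emph{order} of the sequence $(F_k)$ the degree in $z$ of the denominator of this fraction in lowest terms. It is the least order of a linear recurrence with coefficients in $\cs(t)$ that holds for all large $k$.

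\begin{Theorem}\label{thm:order}
If $E$ has degree $\binom{a+b}{a}$, then $(F_k)$ has order $\binom{a+b}{a}$. This covers all unweighted sets with $\cS\neq-\cS$. For every symmetric model with positive weights, $(F_k)$ has order $(3^a+1)/2$.
\end{Theorem}

\noindent{\bf Example 2.} For the steps $\{\pm1,\pm2\}$ we recover the degree $4$ and the order $5$ computed in~\cite{BM}. For $\{\pm1,\pm2,\pm3\}$ the degree is $8$ and the order is $14$. If the step $-1$ is removed from this set, both become $20$.

\section{The Galois group of the kernel}\label{sec:galois}

Let $G$ be the Galois group of $K(u)$ over $\cs(t)$. It is transitive on the roots, since $K$ is irreducible. Let $H$ be the stabilizer of the set $B$, and let $\Omega=\{\gamma B:\gamma\in G\}$ be the orbit of $B$. The substitution $t^{1/ab}\mapsto e^{2i\pi/ab}t^{1/ab}$ defines an element $\si$ of $H$. By~\eqref{leading}, it has exactly two cycles, $A$ and $B$.

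The product $U_B$ has valuation $1$, and the product of any other set of $b$ roots has a smaller valuation. Hence $H$ is the stabilizer of $U_B$, and~\eqref{ex-sol} gives, as in~\cite[Sec.~6]{BM},
\begin{equation}\label{orbit}
\deg E=|\Omega|.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:bridges}]
By~\cite{BF}, the generating functions of bridges and meanders are $tU_B'/U_B$ and $(1-tP(1))^{-1}\prod_{U\in B}(1-U)$. Both are fixed by $H$. Let $\gamma\in G$, with $\gamma B=I\ne B$. It sends the first series to $tU_I'/U_I$, whose constant term is the valuation of $U_I$, and so differs from $1$. It sends the second to a series of negative valuation. Thus both series have stabilizer $H$.
\end{proof}

\subsection{Decompositions and blocks}

Let $P=f(g)$ be a decomposition, with $\deg f=m$ and shape $(a',b')$. The equation $f(y)=1/t$ has $m$ solutions $y$, all of valuation $-1/m$. For each of them, the solutions of $g(u)=y$ form a \emph{block}, made of $b'$ small roots and $a'$ large roots of $K$. The group $G$ permutes the blocks. Since $\si$ is transitive on $B$, it permutes the blocks cyclically. Hence $\si^m$ preserves each block $\Delta$, and has two cycles on it, $A\cap\Delta$ and $B\cap\Delta$.

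A set of roots is \emph{balanced} if it has $b'$ elements in each block. All elements of $\Omega$ are balanced, so that~\eqref{formula} means that $\Omega$ contains all balanced sets.

\begin{Lemma}\label{lem:primitive}
If the decomposition is maximal, then the stabilizer of a block $\Delta$ acts primitively on $\Delta$.
\end{Lemma}

\begin{proof}
The induced group is the Galois group of $g(u)=y$ over $\cs(y)$. If it is imprimitive, L\"uroth's theorem gives $g=f_1(g_1)$, for rational functions $f_1,g_1$ of degree at least $2$. The preimage under $g_1$ of the set of poles of $f_1$ is $\{0,\infty\}$. If $f_1$ has one pole, we move it to $\infty$. Then $f_1$ is a polynomial and $g_1$ a Laurent polynomial, which contradicts maximality. If $f_1$ has two poles, we move them to $0$ and $\infty$. Then $g_1=cu^{\pm r}$ with $r\geq2$, which contradicts $\gcd\cS=1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:coprime}]
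We may assume $b\le a$. If $b=1$, the result follows from the transitivity of $G$. Otherwise $1<b<(a+b)/2$. Since $m$ divides $a$ and $b$, we have $m=1$, and $G$ is primitive. It contains $\si^a$, which is a cycle of length $b$. By Marggraf's theorem~\cite[Thm.~13.5]{Wielandt}, a primitive group of degree $n$ that contains a cycle of length strictly between $1$ and $n/2$ contains the alternating group. Thus $\Omega$ consists of all sets of $b$ roots.
\end{proof}

\subsection{Exchanging two roots}

The next lemma is the only place where positivity is used. It restates in terms of monodromy the analysis of the dominant singularity found in~\cite{BF}.

\begin{Lemma}\label{lem:exchange}
If the weights are positive, there exist $h\in G$, $\beta\in B$ and $\alpha\in A$ such that $h$ swaps $\beta$ and $\alpha$, and $hB=(B\setminus\{\beta\})\cup\{\alpha\}$.
\end{Lemma}

\begin{proof}
The function $x\mapsto P(e^x)$ is strictly convex and tends to infinity at both ends. So $P$ has a unique minimum on $(0,\infty)$, at a point $\tau$, and $P''(\tau)>0$. Let $t_c=1/P(\tau)$, and consider the circle $|u|=\tau$.

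For $0<|t|<t_c$, the kernel has no root on the circle, since $|tP(u)|<1$ there. In this punctured disc, the roots that lie inside the circle are therefore the continuations of the small roots.

For $t=t_c$, a root $u$ on the circle satisfies $P(u)=P(\tau)$. This forces $(u/\tau)^s=1$ for all $s\in\cS$, hence $u=\tau$. This root is double. For $t$ in a small disc around $t_c$, two roots thus have the form $\tau\pm c\sqrt{t_c-t}+O(t_c-t)$ with $c>0$, and the other roots stay off the circle. For $t$ real and slightly less than $t_c$, one of the two is inside the circle and the other is outside.

Start from a base point close to $0$. Move to such a value of $t$ within $0<|t|<t_c$, avoiding the branch points. Turn once around $t_c$, and come back along the same path. Analytic continuation along this loop defines an element $h$ of $G$. It swaps the two roots that meet at $\tau$, and leaves every other root on its side of the circle.
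\end{proof}

For any decomposition, the set $hB$ is balanced, so that $\beta$ and $\alpha$ lie in the same block.

\begin{Lemma}\label{lem:criterion}
Assume that the weights are positive, and take any decomposition of $P$. If $H$ is transitive on the pairs of $B\times A$ whose two elements lie in the same block, then $\Omega$ consists of all balanced sets. This is the case if $a'$ and $b'$ are coprime.
\end{Lemma}

\begin{proof}
Call \emph{move} the replacement of one element of a set by a root of the same block that is not in the set. By Lemma~\ref{lem:exchange}, one move leads from $B$ to an element of $\Omega$. By the assumption on $H$, all moves from $B$ do. Applying $G$, we see that all moves from any element of $\Omega$ lead to elements of $\Omega$. But any two balanced sets are connected by moves.

If $a'$ and $b'$ are coprime, then $\si^m$ is transitive on $(B\cap\Delta)\times(A\cap\Delta)$ for each block $\Delta$. As $\si$ is transitive on the blocks, the assumption holds.
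\end{proof}

This proves Theorem~\ref{thm:positive} for coprime shapes, and hence Theorem~\ref{thm:main} for symmetric sets.

\section{Unweighted excursions}\label{sec:unweighted}

In this section all weights are $1$. By Lemma~\ref{lem:criterion}, applied to the trivial decomposition ($m=1$), the remaining case of Theorem~\ref{thm:main} follows from the next result.

\begin{Proposition}\label{prop:transitive}
If $\cS\ne-\cS$, then $H$ is transitive on $B\times A$.
\end{Proposition}

The idea is as follows. A proper $H$-invariant subset of $B\times A$ would give a product of some of the small roots whose expansion has integral coefficients. But the expansion of a single small root has denominators, and we will see that they cannot cancel.

\subsection{Integrality}

Let $\zb$ be the ring of algebraic integers.

\begin{Lemma}\label{lem:integral}
Let $\alpha$ be a large root and $w=1/\alpha$. Let $W$ be a product of roots that is fixed by all elements of $H$ that fix $\alpha$. Then $W\in\zb((w))$.
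\end{Lemma}

\begin{proof}
We have $t=1/P(1/w)\in w^a(1+w\zs[[w]])$. In particular, the stabilizer $G_\alpha$ of $\alpha$ is the Galois group of $K$ over $\cs(w)$. The roots of $K$ are those of $u^b(P(u)-P(1/w))$, which is monic in $u$ with constant term $1$. So the roots and their inverses are integral over $\zs[w,1/w]$.

Let $\Omega_\alpha$ be the orbit of $B$ under $G_\alpha$. For $I=\gamma B$ with $\gamma\in G_\alpha$, put $z_I=1/U_I$ and $W_I=\gamma W$. The latter is well defined by assumption. Consider
$$
M(z)=\prod_{I\in\Omega_\alpha}(z-z_I),\qquad
\Phi(z)=\sum_{I\in\Omega_\alpha}W_I\prod_{J\in\Omega_\alpha\setminus\{I\}}(z-z_J).
$$
The coefficients of these polynomials are fixed by $G_\alpha$ and integral over $\zs[w,1/w]$. They thus belong to the integral closure of this ring in $\cs(w)$, which is $\zb[w,1/w]$. Moreover,
$$
W\,M'(z_B)=\Phi(z_B).
$$
As $E\in1+t\zs[[t]]$, we have $z_B=\pm1/(tE)\in\pm w^{-a}(1+w\zs[[w]])$. Hence $\Phi(z_B)$ and $M'(z_B)$ lie in $\zb((w))$. Now $M'(z_B)$ is the product of the $z_B-z_J$ for $J\ne B$, and each $z_J$ has a larger valuation than $z_B$. So the leading coefficient of $M'(z_B)$ is $\pm1$, and this series is invertible in $\zb((w))$.
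\end{proof}

Let $\mu_n$ be the group of $n$th roots of unity.

\begin{Lemma}\label{lem:average}
Let $C\subset\mu_b$, and let $s$ be an integer such that $\xi^s\neq1$ for some $\xi\in C$. If
$$
\la=\frac1b\sum_{\xi\in C}(\xi^s-1)
$$
is an algebraic integer, then $\xi^s=1$ for all $\xi\in\mu_b\setminus C$.
\end{Lemma}

\begin{proof}
The sum of $\xi^s$ over $\mu_b$ is zero. Hence
$$
2\la+1=\frac1b\sum_{\xi\in\mu_b}\pm(\xi^s-1),
$$
with the sign $+$ exactly on $C$. Choose $\zeta$ of modulus $1$ such that $\zeta(2\la+1)=|2\la+1|$, and put $x_\xi=\Re(\zeta\xi^s)$ and $y=\Re\zeta$. Since $|x-y|\le1-xy$ for $x,y\in[-1,1]$,
$$
|2\la+1|\le\frac1b\sum_{\xi\in\mu_b}|x_\xi-y|\le\frac1b\sum_{\xi\in\mu_b}(1-x_\xi y)=1.
$$
The conjugates of $\la$ are obtained by multiplying $s$ by integers coprime to $b$, so they satisfy the same inequality. We have $\Re\la<0$, so $\la$ is a non-zero algebraic integer, and one of its conjugates has modulus at least $1$. The only such point in the disc $|2z+1|\le1$ is $-1$. Hence $\la=-1$, that is, $\sum_{\xi\notin C}(\xi^s-1)=0$. Taking real parts gives the result.
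\end{proof}

\subsection{Proof of Proposition~\ref{prop:transitive}}

Using~\eqref{leading}, we label the small roots $\beta_\xi=\xi t^{1/b}(1+o(1))$ and the large roots $\alpha_\eta=\eta t^{-1/a}(1+o(1))$. This identifies $B\times A$ with the group $\mu_b\times\mu_a$, on which $\si$ acts by
$$
\si(\xi,\eta)=(e^{2i\pi/b}\xi,\ e^{-2i\pi/a}\eta).
$$
We will prove the following claim.

\smallskip
\emph{If $\cO$ is a non-empty proper $H$-invariant subset of $\mu_b\times\mu_a$, then its complement is contained in a proper subgroup.}
\smallskip

\noindent
If $H$ were not transitive, we could apply the claim to an orbit and to its complement. The group $\mu_b\times\mu_a$ would then be the union of two proper subgroups, which is impossible.

To prove the claim, define
$$
\delta_{\xi,\eta}(t)=P(\xi t^{1/b})-P(\eta t^{-1/a})=\sum_{s\in\cS}\xi^st^{s/b}-\sum_{s\in\cS}\eta^st^{-s/a}.
$$
The terms in $t^{-1}$ cancel, so the valuation of $\delta_{\xi,\eta}$ exceeds $-1$. It is constant on the orbits of $\si$. It is also finite. Indeed, if $\delta_{\xi,\eta}=0$, the sets $\cS/b$ and $-\cS/a$ coincide. Comparing their largest elements gives $a=b$, and then $\cS=-\cS$.

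Let $e$ be the least valuation of $\delta_{\xi,\eta}$ for $(\xi,\eta)\in\cO$. Then $be\in\cS$ or $-ae\in\cS$. Replacing $\cS$ by $-\cS$ inverts the roots, turns $(\xi,\eta)$ into $(\eta^{-1},\xi^{-1})$, changes the sign of $\delta$, and exchanges these two conditions. So we may assume that $-ae\in\cS$.

Let $C=\{\xi:(\xi,1)\in\cO\}$. Every orbit of $\si$ contains a pair with $\eta=1$. Therefore $0<|C|<b$, and $e$ is the least valuation of $\delta_{\xi,1}$ for $\xi\in C$.

We now expand the small roots in terms of the large root $\alpha_1$. Put $T=\alpha_1^{-a}$, and choose $T^{1/ab}=t^{1/ab}(1+o(1))$, so that $\alpha_1=T^{-1/a}$. Write $\beta_\xi=\xi T^{1/b}(1+\eps_\xi)$, where $\eps_\xi$ has positive valuation. Since $P(\beta_\xi)=P(\alpha_1)$,
$$
-\delta_{\xi,1}(T)=P(\beta_\xi)-P(\xi T^{1/b})=-b\,\eps_\xi\,T^{-1}(1+o(1)).
$$
Thus $\eps_\xi=\frac1bT\delta_{\xi,1}(T)(1+o(1))$, and
$$
W:=\prod_{\xi\in C}\beta_\xi=\Big(\prod_{\xi\in C}\xi\Big)\,T^{|C|/b}\left(1+\la T^{1+e}+o(T^{1+e})\right),
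\qquad
\la=\frac1b\sum_{\xi\in C}[T^e]\,\delta_{\xi,1}(T).
$$
As $\cO$ is invariant, $W$ is fixed by the elements of $H$ that fix $\alpha_1$. By Lemma~\ref{lem:integral}, $\la$ is an algebraic integer.

If $be\notin\cS$, then $\la=-|C|/b$, which is not an integer. So $s:=be$ belongs to $\cS$, and $[T^e]\,\delta_{\xi,1}(T)=\xi^s-1$. By definition of $e$, this is non-zero for some $\xi\in C$. Lemma~\ref{lem:average} now shows that $\xi^s=1$ for all $\xi\notin C$.

Finally, consider the non-trivial character $\psi(\xi,\eta)=\xi^{be}\eta^{ae}$ of $\mu_b\times\mu_a$. It is constant on the orbits of $\si$, and equals $1$ at the pairs $(\xi,1)$ that are not in $\cO$. So the complement of $\cO$ lies in the kernel of $\psi$. This proves the claim, and completes the proof of Theorem~\ref{thm:main}.\qed

\section{Excursions with positive weights}\label{sec:positive}

We now prove the rest of Theorem~\ref{thm:positive}. The weights are positive, the decomposition $P=f(g)$ is maximal, $n:=a'+b'\ge25$, and $a'$ and $b'$ are not coprime. We may assume $2\le b'\le a'$.

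Take $h,\beta,\alpha$ as in Lemma~\ref{lem:exchange}. Let $\Delta$ be the block that contains $\beta$ and $\alpha$, and let $\Gamma$ be the group induced on $\Delta$ by its stabilizer. It is primitive by Lemma~\ref{lem:primitive}. It contains the restriction $\si_\Delta$ of $\si^m$, which has two cycles, one of them being $X=B\cap\Delta$. It also contains the restriction of $h$, which maps $X$ to
\begin{equation}\label{neighbour}
X'=(X\setminus\{\beta\})\cup\{\alpha\}.
\end{equation}

\subsection{The action on one block}

We use the following part of~\cite[Thm.~3.3]{Muller}, which depends on the classification of finite simple groups.

\begin{Theorem}[M\"uller]\label{thm:muller}
Let $\Gamma$ be a primitive group of degree $n\ge25$ that contains an element with exactly two cycles, of lengths $k$ and $n-k$, where $2\le k\le n/2$. Then one of the following holds:
\begin{enumerate}
\item[(a)] $\Gamma$ contains the alternating group;
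\item[(b)] $n=p^r$ with $p$ prime, $\Gamma\le\AGL_r(p)$ and $k<n/2$; if moreover $k=2$, then $\Gamma=\AGL_r(2)$;
\item[(c)] $n=r^2$ and $\Gamma\le\Sn_r\wr\Sn_2$, acting on $\{1,\ldots,r\}^2$;
\item[(d)] $\PSL_r(q)\le\Gamma\le\PgL_r(q)$, acting on the $n=(q^r-1)/(q-1)$ points of the projective space, with $q$ odd, $r$ even and $k=n/2$.
\end{enumerate}
\end{Theorem}

The existence of $X'$ rules out almost all of these groups.

\begin{Lemma}\label{lem:block}
Either $\Gamma$ contains $\Alt(\Delta)$, or $b'=2$ and $\Gamma=\AGL_r(2)$ with $r\ge5$.
\end{Lemma}

\begin{proof}
We apply Theorem~\ref{thm:muller} with $k=b'$.

\emph{Case} (b). As $k<n/2$, the set $X$ is the set of fixed points of $\si_\Delta^k$. So $X$ and $X'$ are distinct affine subspaces of cardinality $k$, and they share at most $k/2$ points. By~\eqref{neighbour} they share $k-1$ points. Hence $k=2$.

\emph{Case} (c). Here $r\ge5$. If $\si_\Delta$ exchanged the two coordinates, its square would be a pair of conjugate permutations of $\{1,\ldots,r\}$. Such a pair has at least $r$ cycles on $\Delta$, whereas $\si_\Delta^2$ has at most four. So $\si_\Delta=(\pi_1,\pi_2)$. The product of a cycle of $\pi_1$ and a cycle of $\pi_2$ is invariant, and a pair of $r$-cycles has $r$ cycles. It follows that, up to the order of the coordinates, $X=Y\times\{1,\ldots,r\}$ with $0<|Y|<r$. Then $X'$ is $Y'\times\{1,\ldots,r\}$ or $\{1,\ldots,r\}\times Y'$, with $|Y'|=|Y|$. So $|X\setminus X'|$ is a multiple of $r$ or equals $|Y|(r-|Y|)$. It cannot be $1$.

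\emph{Case} (d), $r\ge4$. Let $\mathcal M$ be the incidence matrix of hyperplanes and points. Then $\mathcal M^{\top}\mathcal M$ is $q^{r-2}$ times the identity, plus a positive multiple of the all-ones matrix. In particular $\mathcal M$ is invertible, so $\si_\Delta$ has two cycles on hyperplanes, as it has on points. Hence $|X\cap\Pi|$ takes at most two values as $\Pi$ ranges over the hyperplanes, and $|X'\cap\Pi|$ takes the same values. Some hyperplane contains $\beta$ but not $\alpha$, so these values are two consecutive integers. The variance of $|X\cap\Pi|$ is thus at most $1/4$. On the other hand, the vector $v=\mathbf 1_X-\frac12$ is orthogonal to the constants, and this variance equals $\|\mathcal Mv\|^2/n=q^{r-2}/4$. This is a contradiction.

\emph{Case} (d), $r=2$. Here $q=p^e\ge25$, with $p$ prime, and $\si_\Delta$ has order $(q+1)/2$. We first show that $\si_\Delta$ lies in a cyclic subgroup $\Theta$ of $\PGL_2(q)$ of order $q+1$. If $e=1$, this holds because $\si_\Delta$ has no fixed point. If $e\geq2$, Zsigmondy's theorem gives a prime $\ell$ modulo which $p$ has order $2e$. Then $\ell>2e$, and $\ell$ divides $(q+1)/2$. A power $\rho$ of $\si_\Delta$ of order $\ell$ therefore lies in $\PGL_2(q)$, where its centralizer is such a subgroup $\Theta$. The normalizer of $\Theta$ in $\PgL_2(q)$ is an extension of $\Theta$ by a cyclic group of order $2e$, whose generator raises the elements of $\Theta$ to the power $p$. By the choice of $\ell$, the centralizer of $\rho$ in $\PgL_2(q)$ is still $\Theta$. Thus $\si_\Delta\in\Theta$.

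Identify the projective line with $\fs_{q^2}^*/\fs_q^*$, in such a way that $\Theta$ acts by multiplication. The two cycles of $\si_\Delta$ are the squares and the non-squares, which are distinguished by their norm. So $X=\{x:\chi(Q(x))=1\}$, where $\chi$ is the quadratic character of $\fs_q$ and $Q$ is an irreducible binary quadratic form. Its image $X'$ is described in the same way by an irreducible form $Q'$. By~\eqref{neighbour},
$$
\sum_{x\in\mathbb P^1(\fs_q)}\chi(Q(x)Q'(x))=q-3.
$$
If $Q$ and $Q'$ were proportional, the sum would be $\pm(q+1)$. So $QQ'$ has four distinct roots, and Hasse's bound gives $q-3\le2\sqrt q$. This means $q\le9$, a contradiction.
\end{proof}

\subsection{Independence of the blocks}

Let $\Gamma_0$ be $\Alt(\Delta)$ or $\AGL_r(2)$, according to the two cases of Lemma~\ref{lem:block}. This group is perfect, and transitive on the subsets of $\Delta$ of cardinality $b'$. Let $N$ be the normal subgroup of $G$ that preserves every block, and let $N_0$ be its derived subgroup. The group induced by $N$ on $\Delta$ is normal in $\Gamma$ and contains $\si_\Delta$, which has order greater than $2$. So it contains $\Gamma_0$, and $N_0$ induces exactly $\Gamma_0$. By conjugation, $N_0$ induces a copy of $\Gamma_0$ on every block.

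We claim that $N_0$ is the direct product of these $m$ copies. It is then transitive on balanced sets, which proves Theorem~\ref{thm:positive}.

A subgroup of a product of finite perfect groups that maps onto each product of two factors is the whole product~\cite[Lemma~5.2.2]{Ribet}. So, if the claim fails, there are two blocks on which $N_0$ does not induce $\Gamma_0\times\Gamma_0$. After conjugation, one of them is $\Delta$. Call the other one $\tilde\Delta$, and let $\tilde X=B\cap\tilde\Delta$. By Goursat's lemma, the actions of $N_0$ on these two blocks are linked by an isomorphism between the simple quotients of the two copies of $\Gamma_0$. We compare two elements of $N$:
\begin{itemize}
\item $\si^m$, which has the cycle $X$ in $\Delta$ and the cycle $\tilde X$ in $\tilde\Delta$;
\item $h\si^mh^{-1}$, which has the cycle $X'$ in $\Delta$ and, again, the cycle $\tilde X$ in $\tilde\Delta$.
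\end{itemize}
Each of them has exactly two cycles on each block.

Assume first that $\Gamma_0=\Alt(\Delta)$. As $n>6$, the isomorphism is induced by a bijection $\varphi:\Delta\to\tilde\Delta$ that commutes with $N_0$. Such a bijection is unique, and $N$ normalizes $N_0$, so $\varphi$ commutes with $N$. Hence $\varphi$ maps each of $X$ and $X'$ to $\tilde X$ or to its complement in $\tilde\Delta$. But $X$ and $X'$ are neither equal nor disjoint. This is a contradiction.

Assume now that $\Gamma_0=\AGL_r(2)$ and $b'=2$. Let $V$ and $\tilde V$ be the translation spaces of $\Delta$ and $\tilde\Delta$. An automorphism of $\GL_r(2)$ is inner, possibly composed with the inverse transpose. So there is a linear isomorphism $\varphi$, commuting with $N_0$, from $V$ to $\tilde V$ or to its dual. Again it is unique, and thus commutes with $N$.

On $\Delta$, the element $\rho=\si^{2m}$ fixes the two points of $X$ and has two other cycles, of odd length $2^{r-1}-1$. Its only non-zero fixed vector in $V$ is therefore the difference $v$ of the two points of $X$. By Maschke's theorem the line spanned by $v$ has an invariant complement, whose non-zero vectors are permuted cyclically. So the eigenvalues of $\rho$ on $V$ are $1$ and the $\theta^{2^j}$ for $0\le j\le r-2$, where $\theta$ has order $2^{r-1}-1$. They are the same on $\tilde V$, since a power of $\si$ maps $\Delta$ to $\tilde\Delta$ and commutes with $\rho$. As $2^j+1<2^{r-1}-1$, this set of eigenvalues does not contain $\theta^{-1}$. Hence the dual is excluded, and $\varphi$ maps $V$ to $\tilde V$.

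It follows that $\varphi(v)$ is the non-zero fixed vector of $\rho$ in $\tilde V$, namely the difference of the two points of $\tilde X$. Using $h\rho h^{-1}$ instead of $\rho$, we find that $\varphi$ maps the difference of the two points of $X'$ to the same vector. But $X$ and $X'$ have exactly one point in common, so these two differences are distinct. This contradiction completes the proof of Theorem~\ref{thm:positive}.\qed

\subsection{Proof of Proposition~\ref{prop:counter}}

(1) Let $g=u^2+8u+4+u^{-2}$ and $P=g^2$. A decomposition with $m=4$ would give $P(u)=P(c/u)$ for some $c$. This is impossible, since $P$ has a term in $u^3$ and none in $u^{-3}$. So the maximal value of $m$ is $2$.

Let $y=t^{-1/2}$, and let $\pi_\pm$ be the product of the two small roots of $g(u)=\pm y$. Then $U_B=\pi_+\pi_-$. The equation $g(u)=y$ reads $u^4+8u^3+(4-y)u^2+1=0$. Its cubic resolvent, of which $\pi_++1/\pi_+$ is a root, is $z^3-4z-64=(4-y)(z^2-4)$. With $z=v+2$, this becomes
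$$
\phi(v)=y,\qquad\hbox{where}\quad\phi(v)=2-v+\frac{64}{v(v+4)}.
$$
One checks that $\phi(16/v)=-\phi(v)$. So the resolvents for $y$ and $-y$ have the same splitting field, of degree at most $6$ over $\cs(y)$. Both $\pi_+$ and $\pi_-$ have degree at most $2$ over this field. Hence $E$ has degree at most $24$ over $\cs(y)$. Since $E\in\cs((t))$ and $y\notin\cs((t))$, its degree over $\cs(t)$ is the same.

(2) The rational function $j(y)=(y^2+10y+5)^3/y$ is the classical covering $X_0(5)\to X(1)$. Its monodromy group is $\PSL_2(5)$, acting on the six points of the projective line~\cite{Klein}. Let $y_1=-5-2\sqrt5$ and $y_2=-5+2\sqrt5$, so that $y_1/y_2=9+4\sqrt5$. For $y=(y_2u+y_1)/(u+1)$ we have $y^2+10y+5=-80u/(u+1)^2$. Hence $1/j(y)$ is a constant multiple of $P(u)$, and $G=\PSL_2(5)$. This group is primitive, so $m=1$. It has two orbits on triples, each of size $10$, and we conclude by~\eqref{orbit}.

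(3) Here $P=f(u+1/u)$ with $f(y)=y^3-4y$. Let $y_1,y_2,y_3$ be the solutions of $f(y)=1/t$. As $f(\pm2)=0$,
$$
\prod_{U\in B}(U-1/U)^2=\prod_{i=1}^3(y_i-2)(y_i+2)=t^{-2}.
$$
So $\prod_{U\in B}(U-1/U)=\pm1/t$ is fixed by $G$. Each element of $\Omega$ is thus obtained from $B$ by inverting an even number of roots, and $|\Omega|\le4$.\qed

\section{The recurrence for bounded excursions}\label{sec:bounded}

We prove Theorem~\ref{thm:order}. By~\cite[Prop.~2]{BM}, $F_k$ is $((-1)^{a+1}t\om_a)^k$ times the Schur function $s_{k^a}$ of the roots. The Laplace expansion of the determinant that defines this Schur function gives Widom's formula~\cite{Widom}:
$$
F_k=\sum_{|I|=a}c_I\left((-1)^{a+1}t\om_aU_I\right)^k,\qquad
c_I=\prod_{U\in I,\ V\notin I}\frac1{1-V/U},
$$
where $U$ and $V$ denote roots of $K$. Group the sets $I$ according to the value of $U_I$. The order of $(F_k)$ is the number of groups in which the sum of the $c_I$ is non-zero.

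If $E$ has degree $d_{a,b}$, then $D(t,z)$ is irreducible. The $U_I$ are then distinct, and the order is $d_{a,b}$.

Assume now that the model is symmetric, with positive weights. Let $U_1,\ldots,U_a$ be the small roots. The large roots are their inverses. Each $U_I$ is a monomial $U^\eps=U_1^{\eps_1}\cdots U_a^{\eps_a}$ with $\eps\in\{-1,0,1\}^a$. Let $Z=\{p:\eps_p=0\}$. Given $\eps$, the set $I$ consists of the roots $U_p^{\eps_p}$ for $p\notin Z$, and of the pairs $U_q,1/U_q$ for $q$ in a subset $J\subset Z$ with $|J|=|Z|/2$. So $|Z|$ must be even, which leaves $(3^a+1)/2$ vectors $\eps$. This is the upper bound of~\cite{AK2}. We have to show that no two monomials coincide and that no coefficient vanishes.

Suppose that $U^\nu=1$ for some $\nu\in\zs^a$. Choose signs $\eta_p=\pm1$ such that $\eta_p\nu_p=|\nu_p|$. By Lemma~\ref{lem:criterion}, some $\gamma\in G$ maps the balanced set $\{U_1^{\eta_1},\ldots,U_a^{\eta_a}\}$ to $B$. Then $\gamma(U^\nu)=1$ has valuation $\sum_p|\nu_p|/a$, so that $\nu=0$. The monomials $U^\eps$ are thus distinct.

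Now fix $\eps$, and put $Y_p=U_p+1/U_p$. Let us sort the factors of $1/c_I$. Those that involve no index of $Z$ do not depend on $J$. For $p\notin Z$ and $q\in Z$, the two factors that involve $p$ and $q$ have the product
$$
(1-U_p^{-\eps_p}U_q)(1-U_p^{-\eps_p}/U_q),
$$
whether or not $q\in J$. For $p\in J$ and $q\in Z\setminus J$, the four factors that involve $p$ and $q$ have the product $(Y_p-Y_q)^2$. So, up to a non-zero factor, the sum of the $c_I$ is
\begin{equation}\label{sumJ}
\sum_{J\subset Z,\ |J|=|Z|/2}\ \ \prod_{p\in J,\ q\in Z\setminus J}(Y_p-Y_q)^{-2}.
\end{equation}
By~\eqref{leading}, $Y_p=\zeta_p(\om_at)^{-1/a}(1+o(1))$, where the $\zeta_p$ are distinct roots of unity. All terms of~\eqref{sumJ} thus have the same valuation. Since
$$
(\zeta_p-\zeta_q)^2=-\zeta_p\zeta_q\,|\zeta_p-\zeta_q|^2,
$$
and since the product of the $\zeta_p\zeta_q$ over $J\times(Z\setminus J)$ does not depend on $J$, their leading coefficients are positive multiples of one another. Hence~\eqref{sumJ} is non-zero.\qed

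\section{Concluding remarks and questions}\label{sec:questions}

\subsection{The remaining shapes}
The unweighted problem is settled by Theorems~\ref{thm:main} and~\ref{thm:order}. For positive weights, we have not determined the degree when $\gcd(a',b')>1$ and $a'+b'\le24$. Proposition~\ref{prop:counter} shows that $(2,2)$ and $(3,3)$ are true exceptions to~\eqref{formula}, for two different reasons. In the first example the two blocks are linked. In the second there is only one block, but its group is small. Which other shapes are exceptional? Do the Mathieu groups that occur in M\"uller's full list arise from step polynomials with positive coefficients?

\subsection{Weights of arbitrary sign}
For complex weights with $\gcd(a,b)>1$, the right-hand side of~\eqref{formula} is still an upper bound on the degree. However, Lemma~\ref{lem:exchange} fails, as the third example of Proposition~\ref{prop:counter} shows. Already for symmetric weights, it would be interesting to describe the polynomials $f$ for which $P=f(u+1/u)$ gives a degree less than $2^a$.

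\begin{thebibliography}{99}

\bibitem{AK1}
M.~A. Alekseyev and D.~I. Khomovsky, Constructive recurrences for determinants and permanents of banded Toeplitz matrices, arXiv:2609.13674, 2026.

\bibitem{AK2}
M.~A. Alekseyev and D.~I. Khomovsky, Symmetry reductions and recurrence degrees for banded Toeplitz determinants and permanents, arXiv:2609.23224, 2026.

\bibitem{Bacher}
A.~Bacher, Generalized Dyck paths of bounded height, arXiv:1303.2724, 2013.

\bibitem{BF}
C.~Banderier and P.~Flajolet, Basic analytic combinatorics of directed lattice paths, \emph{Theoret. Comput. Sci.} 281 (2002), 37--80.

\bibitem{BDS}
A.~Bostan, L.~Dumont and B.~Salvy, Algebraic diagonals and walks: algorithms, bounds, complexity, \emph{J. Symbolic Comput.} 83 (2017), 68--92.

\bibitem{BM}
M.~Bousquet-M\'elou, Discrete excursions, \emph{S\'em. Lothar. Combin.} 57 (2008), Art.~B57d. The numbering used here is that of the January 2007 version, arXiv:math/0701171.

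\bibitem{BP}
M.~Bousquet-M\'elou and M.~Petkov\v sek, Linear recurrences with constant coefficients: the multivariate case, \emph{Discrete Math.} 225 (2000), 51--75.

\bibitem{Klein}
F.~Klein, \"Uber die Transformation der elliptischen Functionen und die Aufl\"osung der Gleichungen f\"unften Grades, \emph{Math. Ann.} 14 (1879), 111--172.

\bibitem{Muller}
P.~M\"uller, Permutation groups with a cyclic two-orbits subgroup and monodromy groups of Laurent polynomials, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} (5) 12 (2013), 369--438. Preprint version: arXiv:math/0110060.

\bibitem{PPZ}
F.~Pakovich, C.~Pech and A.~Zvonkin, Laurent polynomial moment problem: a case study, arXiv:0910.2691, 2009.

\bibitem{Ribet}
K.~A. Ribet, Galois action on division points of Abelian varieties with real multiplications, \emph{Amer. J. Math.} 98 (1976), 751--804.

\bibitem{Widom}
H.~Widom, On the eigenvalues of certain Hermitian operators, \emph{Trans. Amer. Math. Soc.} 88 (1958), 491--522.

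\bibitem{Wielandt}
H.~Wielandt, \emph{Finite Permutation Groups}, Academic Press, New York, 1964.

\end{thebibliography}

\end{document}
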